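\documentclass{elsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{frontmatter}

\title{Canonical distribution of interacting quantum systems derived level by level from the Helmholtz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oikonomou, Bagci and Tirnakli [Physica A 391, 6386 (2012)] obtained the canonical distribution of a finite system from the Helmholtz relation $F=U-TS$ and the assumption that equilibrium is unique. For macroscopic quantum systems, the natural operator version of their conclusion, weak Gibbsianity, was recently shown to be false. We prove that the conclusion nevertheless holds for the spectrum, for every finite-range spin system, in every dimension, at every positive temperature and without uniqueness. If a translation-invariant state satisfies the Helmholtz relation per site, then the $k$th largest probability in a region and the $k$th lowest energy of that region obey $\ln(1/p_k)=\beta(\varepsilon_k-F)$ up to a surface term, at all energy densities below the infinite-temperature value. The surface order is optimal. A companion estimate for the eigenvectors characterizes equilibrium states. We also express the Tsallis entropies of all positive orders through the Helmholtz potential.
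\end{abstract}

\begin{keyword}
Helmholtz free energy \sep Canonical distribution \sep Quantum spin systems \sep Weak Gibbs states \sep Tsallis entropy
\PACS 05.30.-d \sep 05.50.+q \sep 05.70.-a
\end{keyword}
\end{frontmatter}

\section{Introduction}

A basic task of statistical mechanics is to determine the equilibrium probability of each microstate. Jaynes did so by maximizing the entropy \cite{Jaynes}, and Plastino and Curado by using the laws of thermodynamics \cite{PC}. Oikonomou, Bagci and Tirnakli \cite{OBT} wrote the Helmholtz relation as the vanishing of the average of $\ln(1/p_i)-\beta\varepsilon_i+\beta F$. They then invoked the uniqueness of equilibrium to set every term equal to zero.

In a macroscopic system this passage from the average to the individual terms is a real problem. The Helmholtz relation holds only per unit volume, phases may coexist, and every region interacts with its surroundings. Moreover, an average gives no direct information on microstates of exponentially small probability. For classical lattice systems the passage is justified, up to surface terms, by the theorem of Lanford and Ruelle \cite{LR}.

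For quantum systems, Hiai and Petz proved one of the two required operator inequalities \cite{HP}. Jak\v{s}i\'c, Pillet and Tauber, building on \cite{Araki,AI}, established a two-sided bound in one dimension and at high temperature \cite{JPT}. This property, weak Gibbsianity, was conjectured to hold in general \cite{JPS}. Pettinari \cite{Pettinari} and Wesle \cite{Wesle} have now disproved the conjecture in two dimensions. In Wesle's example the equilibrium state is unique, and yet the termwise relation fails on a particular vector by an amount proportional to the volume. The quantum Shannon--McMillan theorem \cite{BKSS} does hold at all temperatures, but it concerns only the typical eigenvalues of ergodic states.

Here we show that the termwise relation survives when probabilities and energies are matched by rank. For every finite-range interaction and every equilibrium state,
\[
\ln(1/p_k)=\beta(\varepsilon_k-F_\Lambda)+O(|\partial\Lambda|)
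\]
for each individual level of a region $\Lambda$ whose energy density lies a fixed amount below the infinite-temperature value. With an error $o(|\Lambda|)$, the relation holds for all but a vanishing fraction of the levels. To our knowledge, no such two-sided result was available for noncommuting interactions at general temperatures in two or more dimensions.

Section~2 contains the derivation, the precise statement (Theorem~\ref{main}) and the application to the Tsallis entropy. Section~3 summarizes the results and what remains open.

\section{Thermodynamics and Equilibrium Spectra}

For a macroscopic system, the Helmholtz relation connects the densities of free energy, energy and entropy,
\begin{equation}\label{helm}
f=u-Ts,\qquad T=1/\beta\in(0,\infty).
\end{equation}
To give it a statistical meaning, place an $n$-level spin, $n\ge2$, at each site of $\mathbb Z^d$, and measure distances in the maximum norm. Let $\Phi(X)$ be a self-adjoint operator on the spins of the finite set $X$. We assume that $\Phi$ is translation invariant and that $\Phi(X)=0$ when the diameter of $X$ exceeds an integer $R\ge1$. For finite $\Lambda$, put
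\[
H_\Lambda=\sum_{X\subset\Lambda}\Phi(X),\qquad Z_\Lambda=\Tr e^{-\beta H_\Lambda},\qquad F_\Lambda=-T\ln Z_\Lambda .
\]

A translation-invariant state $\omega$ has local density matrices $\omega_\Lambda$, energies $U_\Lambda=\Tr\omega_\Lambda H_\Lambda$ and entropies $S_\Lambda=S(\omega_\Lambda)$, where $S(\nu)=-\Tr\nu\ln\nu$. The densities $f,u,s$ are the limits of $F_\Lambda,U_\Lambda,S_\Lambda$ per site along growing cubes. These limits exist, and $f$ is the minimum of $u-Ts$ over such states \cite{BR}. We call $\omega$ an \emph{equilibrium state} if it satisfies Eq.~(\ref{helm}). There may be many of them.

Fix a finite nonempty region $\Lambda$ of any shape. Let $\partial\Lambda$ consist of its sites within distance $R$ of the complement, and write
\[
V=|\Lambda|,\qquad b=|\partial\Lambda|\ge1,\qquad D=n^V .
\]
We abbreviate $H_\Lambda,Z_\Lambda,F_\Lambda,\omega_\Lambda$ to $H,Z,F,\rho$. Let $W$ be the sum of those $\Phi(X)$ for which $X$ meets both $\Lambda$ and its complement. With
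\[
J_r=1+\sum_{X\ni0}e^{r|X|}\|\Phi(X)\|,\qquad J=J_0,
\]
we have $\|W\|\le Jb$.

Let $\varepsilon_1\le\dots\le\varepsilon_D$ be the eigenvalues of $H$. The canonical state $\rho^\star=e^{-\beta H}/Z$ has eigenvalues $p_k^\star=e^{-\beta(\varepsilon_k-F)}$. Let $p_1\ge\dots\ge p_D$ be the eigenvalues of $\rho$, with orthonormal eigenvectors $\psi_k$, and let $P_k$ project onto the span of $\psi_1,\dots,\psi_k$. For invertible $\rho$, the deviation from the canonical law is measured by
\begin{equation}\label{defect}
\begin{gathered}
\Delta=-\ln\rho-\beta H+\beta F,\qquad
\Delta_k=\ln(1/p_k)-\beta\varepsilon_k+\beta F,\\
m_k=\Big(\frac1k\sum_{i\le k}\|\Delta\psi_i\|^2\Big)^{1/2}.
\end{gathered}
\end{equation}
Equation~(\ref{helm}) says only that $\Tr\rho\Delta=o(V)$ for large cubes. Our aim is to bound $\Delta_k$ and $m_k$. Constants denoted by $C$ may change from line to line. They depend on $\Phi$, $\beta$ and their subscripts, but never on $\Lambda$, $k$ or $\omega$.

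We use the standard properties of the relative entropy $S(\nu\|\sigma)=\Tr\nu(\ln\nu-\ln\sigma)$, strong subadditivity \cite{LiebRuskai}, and the following matrix inequalities \cite{Bhatia,McCarthy}. The singular values $\mu_1\ge\mu_2\ge\dots$ obey
\begin{equation}\label{fan}
\mu_{i+j-1}(A+B)\le\mu_i(A)+\mu_j(B),\qquad
\mu_{i+j-1}(AB)\le\mu_i(A)\mu_j(B).
\end{equation}
The quantities $\|A\|_q=(\sum_j\mu_j(A)^q)^{1/q}$ obey H\"older's inequality for all positive exponents, and $\|\cdot\|_q^{\min(q,1)}$ is subadditive.

We first use Eq.~(\ref{helm}) to reduce the problem to finite systems. An \emph{$r$-extension} of $\Lambda$ is a Hamiltonian $\widehat H=\sum_{X\subset\Gamma}h_X$ on a finite set $\Gamma$ containing the $R$-neighbourhood of $\Lambda$, with self-adjoint $h_X$ acting on $X$, such that
\[
h_X=\Phi(X)\ \text{ if }X\cap\Lambda\ne\emptyset,\qquad
\sum_{X\ni x}e^{r|X|}\|h_X\|\le J_r\ \text{ for all }x .
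\]
Thus $\widehat H=H+H'+W$, where $H'$ acts outside $\Lambda$. The partition functions of $\widehat H$ and $H'$ satisfy
\begin{equation}\label{ZZ}
e^{-\beta\|W\|}ZZ'\le\widehat Z\le e^{\beta\|W\|}ZZ' .
\end{equation}
Let $\mathcal G_r$ be the set of all reduced states $\Tr_{\Gamma\setminus\Lambda}e^{-\beta\widehat H}/\widehat Z$ obtained in this way. The next lemma is a variant of the familiar tangent-functional argument \cite{Israel}. In Lemmas \ref{hull}--\ref{factor}, $\omega$ is an equilibrium state.

\begin{lemma}\label{hull}
For every $r>0$, $\rho$ lies in the closed convex hull of $\mathcal G_r$.
\end{lemma}

\noindent\emph{Proof.} Let $A$ be self-adjoint on $\Lambda$ with $\|A\|\le1$, and put $a=\inf_{\sigma\in\mathcal G_r}\Tr\sigma A$. By the separation theorem it suffices to show that $\Tr\rho A\ge a$.

Fix an integer $\ell$ larger than the diameter of $\Lambda$. For a large cube $\Gamma$, let $I$ be the set of $x\in\ell\mathbb Z^d$ for which the $R$-neighbourhood of $\Lambda+x$ lies in $\Gamma$. These translates of $\Lambda$ are disjoint, and $|I|/|\Gamma|\to\ell^{-d}$. Denote the translates of $A$ by $A_x$, and let $F^\lambda$ be the Helmholtz potential of
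\[
H^\lambda=H_\Gamma+\lambda\sum_{x\in I}A_x,\qquad 0\le\lambda\le e^{-rV}.
\]

For each $x\in I$, the operator $H^\lambda-\lambda A_x$ is a translate of an $r$-extension. The mean of $A_x$ in its canonical state is therefore at least $a$. Restoring the term $\lambda A_x$ lowers this mean by at most $\beta\lambda$. Indeed, the derivative of the mean with respect to that coupling is $-\beta$ times the Duhamel variance of $A_x$, which is at most $1$ by H\"older's inequality. Hence $dF^\lambda/d\lambda\ge|I|(a-\beta\lambda)$, and
\[
F_\Gamma+|I|\big(\lambda a-\tfrac12\beta\lambda^2\big)\le F^\lambda\le U_\Gamma-TS_\Gamma+\lambda|I|\Tr\rho A .
\]
The last inequality expresses the positivity of the entropy of $\omega_\Gamma$ relative to the canonical state of $H^\lambda$. By Eq.~(\ref{helm}), $U_\Gamma-TS_\Gamma-F_\Gamma=o(|\Gamma|)$. Letting $\Gamma$ grow gives $\Tr\rho A\ge a-\beta\lambda/2$ for $\lambda>0$. Now let $\lambda\to0$. \hfill$\square$

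One side of the desired estimate is the inequality of Hiai and Petz \cite{HP}, whose short proof we include.

\begin{lemma}\label{oneside}
The matrix $\rho$ is invertible and $\Delta\le2\beta\|W\|$. In particular, $\Delta_k\le2\beta Jb$ for every $k$.
\end{lemma}

\noindent\emph{Proof.} Take $\sigma\in\mathcal G_1$ and any state $\nu$ on $\Lambda$, and put $\pi=e^{-\beta H'}/Z'$. Monotonicity under the partial trace and Eq.~(\ref{ZZ}) give
\[
S(\nu\|\sigma)\le S\big(\nu\otimes\pi\,\|\,e^{-\beta\widehat H}/\widehat Z\big)\le S(\nu\|\rho^\star)+2\beta\|W\| .
\]
The left side is convex and lower semicontinuous in $\sigma$, so by Lemma~\ref{hull} we may replace $\sigma$ by $\rho$. Finiteness for all $\nu$ shows that $\rho$ is invertible, and the inequality becomes $\Tr\nu\Delta\le2\beta\|W\|$. The bound on $\Delta_k$ follows from the min--max principle. \hfill$\square$

The reverse operator inequality is the one that fails \cite{Wesle}. In its place we write $\rho$ as a sum of products of high-temperature Boltzmann factors, with rapidly decreasing coefficients. Splitting $e^{-\beta H}$ into such factors is a known device in tensor-network approximations \cite{Hastings,KAA}, and the commutator estimate below is the classical one for complex-time evolution \cite{BR}. The point is that we never commute the factors with the operators between them.

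\begin{lemma}\label{factor}
For each $0<q\le1$ there is an integer $M\ge2$, depending only on $q,\Phi,\beta$, with the following property. With $\tau=\beta/M$ and $G=e^{-\tau H}$, there is a finite expansion
\begin{equation}\label{expansion}
Z\rho=\sum_\alpha c_\alpha K_\alpha,\qquad K_\alpha=GA_{\alpha,1}\,GA_{\alpha,2}\cdots GA_{\alpha,M},
\end{equation}
in which $\|A_{\alpha,j}\|\le1$ and $\sum_\alpha|c_\alpha|^q\le e^{C_qb}$.
\end{lemma}

\noindent\emph{Proof.} Put $z=(2R+1)^d$, $\kappa=q^{-1}\ln(2^{z+1}n^2)$ and $r=\kappa+1$. Choose $M\ge2$ so that $4J_r\tau\le1$. Consider an $r$-extension and write $H_0=H+H'$.

Call $Y\subset\Lambda$ \emph{anchored} if each of its sites is joined to a site of $Y\cap\partial\Lambda$ by a path in $Y$ with steps of length at most $R$. The empty set and $\Lambda$ are anchored, and so are unions of anchored sets. There are at most $2^{b+zm}$ anchored sets of size $m$. To see this, record which sites of $\partial\Lambda$ belong to $Y$. Then, for each site of $Y$ in order of discovery, record which of the $z$ sites within distance $R$ belong to $Y$. These $b+zm$ bits determine $Y$.

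For an operator $O$ on $\Gamma$ and $a\ge0$, define
\[
N_a(O)=\inf\sum_Xe^{a|X|}\|O_X\| .
\]
The infimum is over all decompositions $O=\sum_XO_X$ in which $O_X$ acts on $X$ and $X\cap\Lambda$ is anchored. This is a submultiplicative norm, and $N_r(W)\le J_rb$.

Only those terms $h_{X'}$ of $H_0$ for which $X'$ meets $X$ contribute to $[H_0,O_X]$. Such an $X'$ either lies outside $\Lambda$, or lies inside $\Lambda$ and has diameter at most $R$. In both cases $(X\cup X')\cap\Lambda$ is anchored. Since $|X|\le e^{\eta|X|}/(e\eta)$ for $\eta>0$, we obtain
\[
N_a([H_0,O])\le\frac{2J_r}{e\eta}\,N_{a+\eta}(O),\qquad 0\le a\le r .
\]
Apply this $j$ times with $\eta=1/j$, and use $(j/e)^j\le j!$. The $j$-fold commutator of $H_0$ with $W$ then has $N_\kappa$-norm at most $j!\,(2J_r)^jJ_rb$. Summing the Taylor series of $W(t)=e^{tH_0}We^{-tH_0}$ gives $N_\kappa(W(t))\le2J_rb$ for $0\le t\le\tau$. The operator $E(t)=e^{tH_0}e^{-t\widehat H}$ solves $dE/dt=-W(t)E$ with $E(0)=1$, so its Dyson series gives
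\[
N_\kappa(E(\tau))\le e^{2\tau J_rb}<e^b .
\]

Choose a decomposition of $E(\tau)$ with weighted sum at most $e^b$. Collect the terms with the same $Y=X\cap\Lambda$, and expand them in the $n^{2|Y|}$ matrix units of $Y$. This yields
\begin{equation}\label{step}
E(\tau)=\sum_gA_g\otimes B_g,\qquad \|A_g\|=1,\qquad \|B_g\|\le w_g:=e^{b-\kappa|Y|}.
\end{equation}
Here $g$ labels an anchored set $Y$ together with a matrix unit $A_g$ on it, and $B_g$ acts outside $\Lambda$. Neither $A_g$ nor $w_g$ depends on the extension. By the choice of $\kappa$,
\[
\sum_gw_g^q\le e^{qb}\sum_{m\ge0}2^{b+zm}n^{2m}e^{-q\kappa m}\le2(2e)^b .
\]

Now $e^{-\beta\widehat H}=(e^{-\tau H_0}E(\tau))^M$. With $G'=e^{-\tau H'}$, it follows that
\[
\Tr_{\Gamma\setminus\Lambda}e^{-\beta\widehat H}=\sum_{g_1,\dots,g_M}\Tr\big(G'B_{g_1}\cdots G'B_{g_M}\big)\,GA_{g_1}\cdots GA_{g_M}.
\]
H\"older's inequality bounds the modulus of the trace by $Z'\prod_jw_{g_j}$. By Eq.~(\ref{ZZ}), every element of $Z\mathcal G_r$ therefore has the form (\ref{expansion}), with $\alpha=(g_1,\dots,g_M)$ and
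\[
|c_\alpha|\le e^{\beta Jb}\prod_jw_{g_j}.
\]
The sums whose coefficients obey these bounds form a compact convex set that does not depend on the extension. By Lemma~\ref{hull} this set contains $Z\rho$. Finally, $\sum_\alpha|c_\alpha|^q\le e^{\beta Jb}\,[2(2e)^b]^M$. \hfill$\square$

The last ingredient concerns $H$ alone. In the lower part of the spectrum, a bounded increase of the energy doubles the number of levels.

\begin{lemma}\label{levels}
For every $\delta>0$ there is $\gamma>0$, depending only on $\delta$ and $\Phi$, such that
\begin{equation}\label{spacing}
\varepsilon_k-\varepsilon_j\le\gamma\ln(ek/j)\qquad\text{for }1\le j\le k\le e^{-\delta V}D .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $j\le e^{-\delta V}D$. Let $\Pi$ project onto the first $j$ eigenvectors of $H$, and put $\nu=\Pi/j$. The chain rule and strong subadditivity give
\[
\sum_{x\in\Lambda}\big[S(\nu)-S(\Tr_x\nu)\big]\le S(\nu)=\ln j\le V(\ln n-\delta).
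\]
Hence there is a site $x$ for which $\nu'=(\Tr_x\nu)\otimes(1_x/n)$ satisfies $S(\nu')\ge\ln j+\delta$. The state $\nu'$ is the average of $L\nu L^*$ over the $n^2$ Weyl (generalized Pauli) unitaries $L$ at $x$. Its rank is thus at most $n^2j$.

For $t>0$, let $Q$ project onto the energies above $\varepsilon_j+t$. We have $\|[H,L]\|\le2J$. Comparing matrix elements in the energy basis gives
\[
t^2\|QL\Pi\|_2^2\le\|Q[H,L]\Pi\|_2^2\le4J^2j,
\]
so that $\eta:=\Tr Q\nu'\le4J^2/t^2$. Let $j'\ge j$ be the rank of $1-Q$. Replacing $\nu'$ by $Q\nu'Q+(1-Q)\nu'(1-Q)$ does not decrease the entropy. Therefore, with $h$ the binary entropy,
\[
\ln j+\delta\le h(\eta)+(1-\eta)\ln j'+\eta\ln(n^2j)\le\ln j'+h(\eta)+2\eta\ln n .
\]
Choose $t$, depending only on $\delta,J,n$, so large that the last two terms add up to at most $\delta/2$. Then $j'\ge e^{\delta/2}j$ and $\varepsilon_{j'}\le\varepsilon_j+t$.

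Repeat this step as long as the index is below $k$. At most $1+(2/\delta)\ln(k/j)$ steps are needed, so we may take $\gamma=t\max(1,2/\delta)$. \hfill$\square$

We can now obtain the canonical distribution.

\begin{theorem}\label{main}
Let $\omega$ be any translation-invariant state satisfying the Helmholtz relation (\ref{helm}), and let $\Lambda$ be any finite nonempty region.

(a) For every $\delta>0$ and every $k\le e^{-\delta V}D$,
\begin{equation}\label{result}
\big|\ln(1/p_k)-\beta(\varepsilon_k-F)\big|\le C_\delta\,b,\qquad m_k\le C_\delta\,b .
\end{equation}

(b) For $0<\delta\le1/2$, the quantity $C_\delta b+C\sqrt\delta\,V$ bounds $|\Delta_k|$ for every $k\le(1-e^{-\delta V})D$, and bounds $m_k$ for every $k\le D$.

(c) A translation-invariant state satisfies Eq.~(\ref{helm}) if and only if its local density matrices are invertible and $\max_{k\le D}m_k=o(V)$ along growing cubes.
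\end{theorem}

\noindent\emph{Proof of (a).} Take $\gamma$ from Lemma~\ref{levels}, and apply Lemma~\ref{factor} with $q=1/(1+\beta\gamma)$. Let $\theta$ be either $0$ or $\tau$. The operator $e^{\theta H}K_\alpha$ is a product of contractions and of $M$ or $M-1$ factors $G$, respectively. By Eq.~(\ref{fan}),
\[
\mu_{1+M(j-1)}\big(e^{\theta H}K_\alpha\big)\le e^{-(\beta-\theta)\varepsilon_j}.
\]

Discard the vanishing coefficients and set
\[
\Sigma=\sum_\alpha|c_\alpha|^q,\qquad v_\alpha=|c_\alpha|^q/\Sigma,\qquad j_\alpha=\lceil kv_\alpha/M\rceil .
\]
Then $1\le j_\alpha\le k$, $k/j_\alpha\le M/v_\alpha$ and $\sum_\alpha M(j_\alpha-1)<k$. Equations (\ref{fan}) and (\ref{spacing}) give
\begin{align*}
Z\mu_k\big(e^{\theta H}\rho\big)&\le\sum_\alpha|c_\alpha|\,e^{-(\beta-\theta)\varepsilon_{j_\alpha}}\\
&\le e^{-(\beta-\theta)\varepsilon_k}\,\Sigma^{1/q}(eM)^{\beta\gamma}\sum_\alpha v_\alpha^{1/q-\beta\gamma}.
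\end{align*}
The last sum equals $1$, because $1/q-\beta\gamma=1$. We have shown that
\begin{equation}\label{key}
\mu_k\big(e^{\theta H}\rho\big)\le e^{C_\delta b}\,e^{\theta\varepsilon_k}\,p_k^\star,\qquad k\le e^{-\delta V}D .
\end{equation}
For $\theta=0$ this reads $\Delta_k\ge-C_\delta b$. Together with Lemma~\ref{oneside}, it proves the first bound in Eq.~(\ref{result}).

For the second bound, let $Q_t$ project onto the energies above $\varepsilon_k+t$, where $t\ge0$, and write
\[
Q_tP_k=(Q_te^{-\tau H})\,(e^{\tau H}\rho)\,(\rho^{-1}P_k).
\]
The first factor has norm at most $e^{-\tau(\varepsilon_k+t)}$. By Lemma~\ref{oneside}, the third has norm $1/p_k\le e^{2\beta Jb}/p_k^\star$. Equation~(\ref{key}) with $\theta=\tau$ and Eq.~(\ref{spacing}) then give
\[
\mu_j(Q_tP_k)\le e^{C_\delta b-\tau t}(ek/j)^{\beta\gamma},\qquad j\le k .
\]
These singular values are at most $1$, so $\mu_j^2\le\mu_j^q$. Since $q\beta\gamma=1-q$,
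\[
\frac1k\Tr Q_tP_k\le e^{q(C_\delta b-\tau t)}\,\frac1k\sum_{j\le k}(ek/j)^{1-q}\le\frac eq\,e^{q(C_\delta b-\tau t)} .
\]
In the other direction, Eq.~(\ref{spacing}) shows that at most $ke^{1-t/\gamma}$ levels lie below $\varepsilon_k-t$. Integrating these two tail bounds, each capped at $1$, yields
\[
\frac1k\sum_{i\le k}\|(H-\varepsilon_k)\psi_i\|^2\le C_\delta b^2,\qquad
\frac1k\sum_{i\le k}(\varepsilon_k-\varepsilon_i)^2\le C_\delta .
\]
The bound on $m_k$ now follows from Minkowski's inequality and the identity
\begin{equation}\label{vec}
\Delta\psi_i=\Delta_i\psi_i-\beta(H-\varepsilon_i)\psi_i .
\end{equation}

\noindent\emph{Proof of (b).} We use the standard concentration of the levels around $\bar\varepsilon=\Tr H/D$. The terms of $H$ can be divided into $N$ classes, with $N$ depending only on $R$ and $d$, so that the supports within each class are disjoint. Convexity of $\ln\Tr\exp$, followed by Hoeffding's lemma within each class, gives
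\[
\Tr e^{\lambda(H-\bar\varepsilon)}\le De^{\lambda^2N^2J^2V/2}\qquad(\lambda\in\mathbb R).
\]
Hence, for either sign, with $t\ge0$ and $c=2N^2J^2$,
\begin{equation}\label{gauss}
\#\{i:\pm(\varepsilon_i-\bar\varepsilon)\ge t\}\le De^{-t^2/(cV)} .
\end{equation}
Integrating this tail shows that every projection $P$ of rank $k$ satisfies
\begin{equation}\label{moment}
\frac1k\Tr P(H-\bar\varepsilon)^2\le cV\ln(2eD/k).
\end{equation}

Put $k_0=\lfloor e^{-\delta V}D\rfloor\ge1$, so that $\ln(D/k_0)\le\delta V+\ln2$. Equation~(\ref{gauss}) and the inequality $\sqrt V\le\sqrt\delta\,V+\delta^{-1/2}$ give $\bar\varepsilon-\varepsilon_{k_0}\le C\sqrt\delta\,V+C_\delta$. For $i>k_0$ we have $p_i\le p_{k_0}$, and thus $\Delta_i\ge\Delta_{k_0}-\beta(\varepsilon_i-\varepsilon_{k_0})$. With part (a) and Lemma~\ref{oneside}, this gives, for all $i$,
\begin{equation}\label{middle}
|\Delta_i|\le C_\delta b+C\sqrt\delta\,V+\beta\max(\varepsilon_i-\bar\varepsilon,0).
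\end{equation}
If $k\le(1-e^{-\delta V})D$, then $\varepsilon_k-\bar\varepsilon\le\sqrt{c\delta}\,V$ by Eq.~(\ref{gauss}). This proves the claim on $\Delta_k$.

For $m_k$ it remains to treat $k>k_0$. Insert Eq.~(\ref{middle}) into Eq.~(\ref{vec}), and write $H-\varepsilon_i=(H-\bar\varepsilon)-(\varepsilon_i-\bar\varepsilon)$. Apply Eq.~(\ref{moment}) to $P_k$ and to the projection onto the first $k$ eigenvectors of $H$. Both resulting root-mean-square terms are at most $C\sqrt\delta\,V+C_\delta$, as required.

\noindent\emph{Proof of (c).} Necessity follows from Lemma~\ref{oneside} and part (b), by letting first $V\to\infty$ and then $\delta\to0$. For sufficiency, put $p_{D+1}=0$ and sum by parts:
\[
|S_\Lambda-\beta U_\Lambda+\beta F|=|\Tr\rho\Delta|\le\sum_k(p_k-p_{k+1})\,|\Tr P_k\Delta|\le\max_km_k .
\]
Here we used $|\Tr P_k\Delta|\le km_k$ and $\sum_kk(p_k-p_{k+1})=1$. Dividing by $V$ and passing to the limit gives Eq.~(\ref{helm}). \hfill$\square$

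We add four comments on the scope of the theorem. First, the canonical distribution of Ref.~\cite{OBT} is the case $W=0$, obtained by placing an independent copy of a finite system at each site. Lemma~\ref{oneside} then gives $\Delta\le0$, and normalization forces $\rho=\rho^\star$.

Second, by Eq.~(\ref{gauss}), part (a) covers every level with $\varepsilon_k\le\bar\varepsilon-\eta V$, for any fixed $\eta>0$. It thus reaches far beyond the levels that are typical at the temperature $T$. Part (b) shows that $\max_{k\le\xi D}|\Delta_k|=o(V)$ for every fixed $\xi<1$, along any sequence of regions with $b/V\to0$. In particular, coexisting phases have the same spectrum to these accuracies.

Third, the surface order in Eq.~(\ref{result}) is optimal. Give each site two bits $a_x,a'_x\in\{0,1\}$, and let $\Phi(\{x,x+e_1\})=-a'_xa_{x+e_1}$. The product of the canonical distributions of the coupled pairs is an equilibrium state. A cube of side $\ell$ contains $2\ell^{d-1}$ unpaired bits. They are uniform in $\rho^\star$, whereas in $\rho$ each equals $1$ with probability $(1+e^\beta)/(3+e^\beta)>1/2$. Hence
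\[
\Delta_1=-2\ell^{d-1}\ln\frac{2+2e^\beta}{3+e^\beta},
\]
which is of order $b$.

Fourth, the average in $m_k$ cannot be removed from part (c). In Wesle's model \cite{Wesle}, $\Delta$ is of order $-V$ on a common eigenvector of $\rho$ and $H$, along a sequence of squares. Part (c) is therefore a valid replacement for the disproved operator statement.

\subsection{Tsallis entropy}

The Tsallis entropy \cite{Tsallis} of the region is $S_q=(\sum_kp_k^q-1)/(1-q)$, for $q>0$, $q\ne1$. For an exactly canonical state it is determined by the Helmholtz potentials $F(\beta)$ and $F(q\beta)$ \cite{Baez}. The same formula is used at leading order for subsystems of interacting systems, on heuristic grounds \cite{GG}. We can now prove it with a surface error.

\begin{theorem}\label{tsallis}
For every equilibrium state, every finite nonempty region and every $q>0$,
\begin{equation}\label{renyi}
\Big|\ln\sum_kp_k^q-q\beta\big[F(\beta)-F(q\beta)\big]\Big|\le C_q\,b .
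\end{equation}
\end{theorem}

\noindent\emph{Proof.} The second term equals $\ln\sum_k(p_k^\star)^q$, so Lemma~\ref{oneside} gives the lower bound. For the upper bound, apply Lemma~\ref{factor} with exponent $q'=\min(q,1)$. H\"older's inequality gives $\|K_\alpha\|_q\le\|G\|_{qM}^M=(\Tr e^{-q\beta H})^{1/q}$. By subadditivity,
\[
Z\|\rho\|_q\le\Big(\sum_\alpha|c_\alpha|^{q'}\Big)^{1/q'}\big(\Tr e^{-q\beta H}\big)^{1/q},
\]
which is the required bound. \hfill$\square$

Consequently, along growing cubes,
\[
\lim\frac1V\ln\big[1+(1-q)S_q\big]=q\beta\big[f(\beta)-f(q\beta)\big].
\]
The R\'enyi entropy density therefore exists for every positive order $q\neq1$, and it is the same in all coexisting phases.

Theorem~\ref{tsallis} also restores part of the identity refuted in Ref.~\cite{Wesle}, which equates the relative entropy density with $\beta$ times the excess free energy. Let $\nu$ be an equilibrium state of the same interaction at any inverse temperature $q\beta>0$. Positivity of $S(\nu_\Lambda\|\rho^q/\Tr\rho^q)$ and Eq.~(\ref{renyi}) give
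\[
q\Tr\nu_\Lambda\Delta\ge S(\nu_\Lambda)-q\beta\big[\Tr\nu_\Lambda H-F(q\beta)\big]-C_qb=-o(V)
\]
along cubes. With Lemma~\ref{oneside}, we get $\Tr\nu_\Lambda\Delta=o(V)$. In other words,
\[
\lim\frac1V S(\nu_\Lambda\|\omega_\Lambda)=\beta\big[u(\nu)-Ts(\nu)-f(\beta)\big].
\]
The identity thus holds between thermal states at any two positive temperatures.

Finally, Shiu and Huang \cite{SH} used product decompositions to prove an area law for the R\'enyi entanglement entropies of order at least $1/2$ of the purified state $e^{-\beta\widehat H/2}/\widehat Z^{1/2}$. For smaller orders they required commuting interactions or high temperature, and left the general case open. For the lattice systems considered here, Eq.~(\ref{step}) removes both restrictions. Take $\widehat H=H_\Gamma$ and $M\tau=\beta/2$. H\"older's inequality and Eq.~(\ref{ZZ}) then exhibit the purified state as a sum of product vectors with norms at most $e^{\beta Jb/2}\prod_jw_{g_j}$. By subadditivity of $\|\cdot\|_q^q$, its Schmidt coefficients satisfy $\sum_i\lambda_i^q\le e^{C_qb}$ for each $0<q\le1$. The entanglement entropy of order $q/2$ is therefore $O(b)$ at every positive temperature.

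\section{Conclusions}

We have derived the canonical distribution of a region of an interacting quantum system from the Helmholtz relation per site, without assuming uniqueness of equilibrium or any decay of correlations. The canonical law holds level by level, with an optimal surface error, at all energy densities below the infinite-temperature value. This extends the result of Ref.~\cite{OBT} to macroscopic systems. It also removes, for the spectrum, the restriction to one dimension or high temperature in Ref.~\cite{JPT}, which cannot be removed for the operators \cite{Pettinari,Wesle}. The same expansion determines the Tsallis and R\'enyi entropies of every positive order.

Two questions remain open. We have not determined the best error in the middle of the spectrum, where we prove only $o(V)$. Nor do we know whether the eigenvalue relation extends to the exponentially small fraction of levels whose energy density exceeds the infinite-temperature value.

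\end{document}
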